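\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Blichfeldt's method and the cross-polytope]{An operator form of Blichfeldt's method and the packing density of the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
G. Fejes T\'oth, Fodor and V\'{\i}gh \cite{FFV} showed that packings of congruent regular cross-polytopes in $\R^n$ have density at most $(0.8685+o(1))^n$. The sphere packing bounds found in 2026 lower the base to $0.8652\ldots$. We prove that the density is $O(0.835^n)$, with no restriction on the orientations of the bodies. This covers about five sixths of the distance to the base $0.82886$ conjectured in \cite{FFV}; the conjecture itself remains open. The main tool is an extension of Blichfeldt's inequality to non-commuting operators.
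\end{abstract}

\maketitle

\section{Introduction}
By a {\em packing} of a convex body $K\subset\R^n$ we mean a family of congruent copies of $K$ no two of which share an interior point. Each copy may be rotated or reflected independently of the others. We write $\delta(K)$ for the {\em packing density} of $K$, the supremum of the upper densities of such families. As usual, $f(n)\ll g(n)$ means that $f(n)/g(n)$ is bounded above.

For the unit ball $B^n$, the estimate
\begin{equation}\label{KL}
\delta(B^n)\leq 2^{-(0.5990\ldots+o(1))n}
\end{equation}
of Kabatjanski{\u\i} and Leven\v{s}te{\u\i}n \cite{KL} had the best known exponent from 1978 until 2026. It was then shown in \cite[Chapter 1]{OAI} that the linear programming bound of Cohn and Elkies \cite{CE} gives
\begin{equation}\label{LP}
\delta(B^n)\leq \left(\sqrt{e/(2\pi)}+o(1)\right)^n,
\end{equation}
and no better base. Zubrilina \cite{Z} has since lowered this base by a very small amount, of the order of $10^{-11}$.

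Our subject is the regular cross-polytope $X^n=\conv(\pm e_1,\ldots,\pm e_n)$. Gravel, Elser and Kallus \cite{GEK} gave an explicit bound less than $1$ for $\delta(X^3)$. G. Fejes T\'oth, Fodor and V\'{\i}gh \cite{FFV} did the same for $n\geq 7$, by the extension of Blichfeldt's method \cite{Bl} due to G. Fejes T\'oth and W. Kuperberg \cite{FK}. The dimensions $5$ and $6$ were treated recently by Jiao and Shan \cite{JS}. Packings of translates have their own literature, see \cite[Section 3]{SSSZ}, but those bounds do not apply once rotations are allowed.

\subsection{Asymptotic upper bounds}
The volume of $X^n$ is $2^n/n!$ and its inradius is $1/\sqrt n$. Replacing each body of a packing by its insphere therefore gives
$$\delta(X^n)\leq \left(\sqrt{2e/\pi}+o(1)\right)^n\delta(B^n).$$
In \cite{FFV} this was combined with \eqref{KL} to get the base $0.8685$. With \eqref{LP} one gets the base $e/\pi=0.86525\ldots$, and \cite{Z} does not affect the digits shown. We know of no better proved bound in the literature. On numerical grounds it was conjectured in \cite{FFV} that $\delta(X^n)\ll 0.82886^n$. We do not reach this value, but we prove the following.

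\begin{theorem}
The packing density of the regular cross-polytope satisfies
$$\delta(X^n)\ll 0.835^n.$$
\end{theorem}

To obtain this from the insphere one would need $\delta(B^n)\ll 2^{-0.655n}$, whereas the exponent in \eqref{LP} is $0.6044\ldots$.

The method of \cite{FK} looks at the packing from a point $y$ and replaces every body by the ball of a given radius inside it that is nearest to $y$. We also work with balls inside the bodies, but the ball chosen in one body will depend on the other body with which it is being compared. To control these choices we attach an operator to each body near $y$, and we weight the pairs of bodies by means of the square-root, or ``pretty good'', measurement of quantum information theory. The idea of deriving packing bounds from this measurement and a strong converse is due to Alrabiah and Guruswami \cite{AG}, who used it for binary codes. Related operator methods for spherical codes are found in \cite[Chapter 2]{OAI} and \cite{Sa}.

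Section~2 contains two inequalities for operators. In Section~3 they are turned into a bound on $\delta(X^n)$ that depends on one-dimensional data, and in Section~4 we choose the data.

\section{Blichfeldt's inequality and its extension to operators}
We use Blichfeldt's principle in the following form. Let $L\subset\R^n$ be a bounded set of positive measure. Suppose that, whenever $\varphi_i$ are isometries for which $\{\varphi_iK\}$ is a packing, no point belongs to more than $N_0$ of the sets $\varphi_iL$. Integration over a large ball then shows that
\begin{equation}\label{principle}
\delta(K)\leq N_0\,\frac{\vol(K)}{\vol(L)}.
\end{equation}
For balls, Blichfeldt's estimates rest on the identity
\begin{equation}\label{classical}
\frac1N\sum_{i,j=1}^N(t_i-t_j)^2=2\sum_{i=1}^Nt_i^2-\frac2N\Big(\sum_{i=1}^Nt_i\Big)^2,
\end{equation}
applied to each coordinate of the centres. We need a non-commutative version of it.

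We work in the real Hilbert space $L^2(\R^n)$. For operators of finite rank we put $\langle A,B\rangle=\tr(A^TB)$ and $\|A\|^2=\langle A,A\rangle$. A {\em state} is a symmetric positive semidefinite operator $\sigma$ of finite rank and trace $1$ whose range consists of Schwartz functions. Its entropy is $\Ent(\sigma)=-\tr(\sigma\ln\sigma)$. Negative powers of a positive semidefinite operator $\sigma$ are taken on its range. A symmetric operator $T$ is {\em supported} by $\sigma$ if its range lies in that of $\sigma$, and in this case we set
$$Q_\sigma(T)=\tr\big(T\sigma^{-1/2}T\sigma^{-1/2}\big).$$
This is a quadratic form in $T$, and it is multiplicative under tensor products. The associated bilinear form takes the value $\tr T$ at the pair $(\sigma,T)$.

Given states $\sigma_1,\ldots,\sigma_N$, let
\begin{equation}\label{weights}
S=\Big(\sum_i\sigma_i\Big)^{1/2},\qquad M_j=S^{-1}\sigma_jS^{-1},\qquad w_{ij}=\tr(\sigma_iM_j).
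\end{equation}
The $M_j$ are positive semidefinite, and their sum is the orthogonal projection onto the range of $S$. Hence $w_{ij}=w_{ji}\geq0$ and $\sum_jw_{ij}=1$. Pairs with $w_{ij}=0$ are omitted from all sums weighted by $w_{ij}$.

\begin{lemma}\label{operator}
Let $T_i$ be supported by $\sigma_i$, and let $t_{ij}=\tr(T_iM_j)/w_{ij}$. Then
$$\sum_{i,j}w_{ij}(t_{ij}-t_{ji})^2\leq 2\sum_iQ_{\sigma_i}(T_i)-2Q_{S^2}\Big(\sum_iT_i\Big).$$
\end{lemma}

If all the states coincide and $T_i=t_i\sigma_i$, the two sides are those of \eqref{classical}. The proof uses the Wigner--Yanase--Lieb concavity theorem \cite{WY,Lieb}: for a fixed real square matrix $A$, the function
\begin{equation}\label{concave}
G\mapsto\tr\big(A^TG^{1/2}AG^{1/2}\big)
\end{equation}
is concave on the positive semidefinite matrices.

\begin{proof}
Let $E_i$ be the range of $\sigma_i$. On the external orthogonal sum $\bigoplus_iE_i$ define $V(f_1,\ldots,f_N)=\sum_i\sigma_i^{1/2}f_i$. Since $VV^T=S^2$, the operator $R=V^TS^{-1}V$ is the positive semidefinite square root of $G=V^TV$. The diagonal blocks of $G$ are the $\sigma_i$. The blocks $R_{ij}=\sigma_i^{1/2}S^{-1}\sigma_j^{1/2}$ of $R$ satisfy
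$$R_{ij}R_{ij}^T=\sigma_i^{1/2}M_j\sigma_i^{1/2},\qquad \|R_{ij}\|^2=w_{ij}.$$

Put $F_i=\sigma_i^{-1/2}T_i\sigma_i^{-1/2}$. Let $A_i$ be an antisymmetric operator on $E_i$, to be chosen later, and let $C_i=F_i+A_i$. Write $F$, $A$, $C$ for the corresponding block diagonal operators. The product of a symmetric and an antisymmetric operator has trace zero, so $\tr(C_iR_{ij}R_{ij}^T)=\tr(T_iM_j)$. Consequently
$$w_{ij}(t_{ij}-t_{ji})=\langle R_{ij},\,C_iR_{ij}-R_{ij}C_j^T\rangle.$$
By the Cauchy--Schwarz inequality in each block,
\begin{align*}
\sum_{i,j}w_{ij}(t_{ij}-t_{ji})^2&\leq\|CR-RC^T\|^2=2\tr(CGC^T)-2\tr(CRCR)\\
&=2\sum_i\tr(C_i\sigma_iC_i^T)+2\tr(A^TRAR)-2\tr(FRFR).
\end{align*}
As $VFV^T=\sum_iT_i$, we have $\tr(FRFR)=Q_{S^2}(\sum_iT_i)$.

The block diagonal operators with blocks $\pm I$ commute with $A$, so conjugating $G$ by one of them does not change the value of \eqref{concave}. The average of these $2^N$ conjugates is $\bigoplus_i\sigma_i$. Concavity therefore gives
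$$\tr(A^TRAR)\leq\sum_i\tr\big(A_i^T\sigma_i^{1/2}A_i\sigma_i^{1/2}\big).$$
Now fix $i$. Take an orthonormal basis of $E_i$ in which $\sigma_i^{1/2}$ is diagonal with entries $\lambda_\alpha>0$, and let $F_i=(f_{\alpha\beta})$ in this basis. Choose the entries of $A_i$ to be $f_{\alpha\beta}(\lambda_\alpha-\lambda_\beta)/(\lambda_\alpha+\lambda_\beta)$. Then
\begin{align*}
\tr(C_i\sigma_iC_i^T)+\tr\big(A_i^T\sigma_i^{1/2}A_i\sigma_i^{1/2}\big)
&=\sum_{\alpha,\beta}f_{\alpha\beta}^2\,
\frac{4\lambda_\alpha^2\lambda_\beta^2+\lambda_\alpha\lambda_\beta(\lambda_\alpha-\lambda_\beta)^2}{(\lambda_\alpha+\lambda_\beta)^2}\\
&=\sum_{\alpha,\beta}f_{\alpha\beta}^2\lambda_\alpha\lambda_\beta=Q_{\sigma_i}(T_i).\qedhere
\end{align*}
\end{proof}

To make use of the negative term in Lemma~\ref{operator}, let $x_l$ denote multiplication by the $l$th coordinate and $\partial_l$ the $l$th partial derivative. If $T$ is supported by $S^2$, then expanding $\|S^{-1/2}TS^{-1/2}-S^{1/2}x_lS^{1/2}\|^2\geq0$ gives
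\begin{equation}\label{tangent}
Q_{S^2}(T)\geq2\tr(Tx_l)-\tr(Sx_lSx_l).
\end{equation}
The last term is controlled by the second moments
$$a(\rho)=\frac1n\sum_{l=1}^n\|x_l\rho^{1/2}\|^2,\qquad b(\rho)=\frac1n\sum_{l=1}^n\|\partial_l\rho^{1/2}\|^2$$
of a state $\rho$. Both are linear in $\rho$ and invariant under orthogonal changes of variables. The next lemma is a variant of Luo's uncertainty relation \cite{Luo}.

\begin{lemma}\label{uncertainty}
Let $\rho$ be a state, $a=a(\rho)$ and $b=b(\rho)$. Then $4ab\geq1$, and
$$J:=\frac2n\sum_{l=1}^n\tr\big(\rho^{1/2}x_l\rho^{1/2}x_l\big)\leq\sqrt{a(4a-1/b)}.$$
\end{lemma}

\begin{proof}
Write $R=\rho^{1/2}$, so that $Rx_l=(x_lR)^T$ and $R\partial_l=-(\partial_lR)^T$. Integration by parts gives $\langle x_lR,\partial_lR\rangle=-1/2$, and hence $\langle Rx_l,R\partial_l\rangle=1/2$. Since $Rx_lR$ is symmetric and $\partial_l$ is antisymmetric, $\langle x_lR,R\partial_l\rangle=\langle Rx_l,\partial_lR\rangle=0$. Thus, for both choices of sign,
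$$\langle x_lR\mp Rx_l,\ \partial_lR\pm R\partial_l\rangle=-1.$$
We have $\frac1n\sum_l\|x_lR\mp Rx_l\|^2=2a\mp J$, and the two numbers $b_\pm=\frac1n\sum_l\|\partial_lR\pm R\partial_l\|^2$ add up to $4b$. The Cauchy--Schwarz inequality yields $(2a\mp J)b_\pm\geq1$. Therefore
$$4b\geq\frac1{2a-J}+\frac1{2a+J}=\frac{4a}{4a^2-J^2},$$
that is, $J^2\leq a(4a-1/b)$. Both assertions follow.
\end{proof}

\section{The case of congruent cross-polytopes}
Let $p$ be a probability density on $\R$, and let $\E$ denote the mean with respect to $p(z)\,dz$. Suppose that for each $z\in\R$ we are given a state $\sigma_z$ on $L^2(\R)$ and an operator $H_z$ supported by $\sigma_z$ which is either positive or negative semidefinite. Put $T_z=z\sigma_z-H_z$ and
\begin{gather*}
a_z=a(\sigma_z),\qquad b_z=b(\sigma_z),\qquad s_z=\Ent(\sigma_z),\qquad \eta_z=|\tr H_z|,\\
q_z=Q_{\sigma_z}(T_z)-2\tr(T_zx),\\
\mu_z=\tr(\sigma_z\ln^2\sigma_z)+\tr(H_z\sigma_z^{-1}H_z)+\|x^2\sigma_z^{1/2}\|^2+\|\partial^2\sigma_z^{1/2}\|^2.
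\end{gather*}
We call $(p,\sigma_z,H_z)$ an {\em operator gauge} if these six functions and $\ln p$ are integrable with respect to $p(z)\,dz$. The means of the first five will be denoted by $a,b,s,\eta,q$. The function $\mu_z$ serves only to bound variances.

By \eqref{tangent} and Lemma~\ref{uncertainty} in dimension one, $4a_z\geq1/b_z$ and $-2q_z\leq\sqrt{a_z(4a_z-1/b_z)}$. Take means, and use the Cauchy--Schwarz inequality and $\E(1/b_z)\geq1/b$. It follows that the numbers
$$\nu=\sqrt{ab}-\frac12,\qquad \Delta=2q+\sqrt{a(4a-1/b)}$$
are real and non-negative. Let $g(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$, with $g(0)=0$.

\begin{proposition}
For every operator gauge,
\begin{equation}\label{general}
\limsup_{n\to\infty}\delta(X^n)^{1/n}\leq2e\Big(\eta+\frac{\sqrt\Delta}2\Big)\exp\big(g(\nu)-s+\E\ln p\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $D>\sqrt\Delta$ and $\varrho>\eta+D/2$, and let $K=\varrho nX^n$. Then $\vol(K)^{1/n}\to2e\varrho$. Put $\gamma=\sqrt{b/a}$, and consider the harmonic oscillator
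$$\Omega=\tfrac12\big(\gamma x^2-\gamma^{-1}\partial^2-1\big)$$
on $L^2(\R)$. Its spectrum consists of the simple eigenvalues $0,1,2,\ldots$. The function $\nu_z=\tr(\sigma_z\Omega)=(\gamma a_z+b_z/\gamma-1)/2$ has mean $\nu$.

Let $\varepsilon>0$ be small. Consider the points $(z_1,\ldots,z_n)$ for which the average over the coordinates of each of the functions $a_z,b_z,s_z,\eta_z,q_z,\mu_z,\nu_z,\ln p(z)$ is within $\varepsilon$ of its mean. By the weak law of large numbers, for large $n$ there is a bounded set $L$ of such points with $\int_L\prod_kp(z_k)\,dz\geq1/2$. Hence
\begin{equation}\label{volL}
\vol(L)\geq\tfrac12\exp\big(-n(\E\ln p+\varepsilon)\big).
\end{equation}

Let $K_i=c_i+\Gamma_iK$ be a packing, where the $\Gamma_i$ are orthogonal maps. We claim that, for small $\varepsilon$ and large $n$, no point lies in more than
$$N_0=\exp\big(n(g(\nu+2\varepsilon)-s+3\varepsilon)\big)$$
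of the sets $c_i+\Gamma_i(-L)$. Once this is known, \eqref{general} follows from \eqref{principle} and \eqref{volL} by letting $n\to\infty$, then $\varepsilon\to0$, and finally $\varrho\to\eta+\sqrt\Delta/2$.

Suppose that the claim fails at some point, which we may take to be the origin. Then there are $N>N_0$ bodies $K_1,\ldots,K_N$ with
$$c_i=\sum_{k=1}^nz_{ik}e_{ik},\qquad e_{ik}=\Gamma_ie_k,\qquad (z_{i1},\ldots,z_{in})\in L.$$
For each $i$, use the coordinates $\langle x,e_{ik}\rangle$ to identify $L^2(\R^n)$ with the $n$th tensor power of $L^2(\R)$, and let
$$\sigma_i=\sigma_{z_{i1}}\otimes\cdots\otimes\sigma_{z_{in}}.$$
These are states on one and the same space $L^2(\R^n)$, although the factorizations differ. Let $H_{ik}$ and $T_{ik}$ be obtained from $\sigma_i$ by replacing the $k$th factor by $H_{z_{ik}}$ and $T_{z_{ik}}$, respectively. With $S$, $M_j$ and $w_{ij}$ as in \eqref{weights}, define the points
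\begin{equation}\label{points}
t_{ij}=\frac1{w_{ij}}\sum_k\tr(T_{ik}M_j)\,e_{ik}=c_i-\frac1{w_{ij}}\sum_k\tr(H_{ik}M_j)\,e_{ik}.
\end{equation}
Choose a random pair $(i,j)$ with probability $w_{ij}/N$. We establish three properties of this pair. The error terms refer to $n\to\infty$ with $\varepsilon$ fixed, and they are uniform in the packing and in $i$.

\smallskip
{\em Step 1: $i\neq j$ with probability $1-o(1)$.}
This is the usual argument for a strong converse, cf. \cite{Wi}. The sum of the copies of $\Omega$ acting on the $n$ coordinates does not depend on the orthonormal coordinate system. Let $\Pi$ be its spectral projection for the eigenvalues up to $m=\lfloor n(\nu+2\varepsilon)\rfloor$. Then
$$\tr\Pi=\binom{n+m}{n}\leq e^{ng(\nu+2\varepsilon)}.$$
In the product state $\sigma_i$, the spectral distribution of this sum is that of a sum of independent variables, with mean at most $n(\nu+\varepsilon)$ and variance $O(n)$. By Chebyshev's inequality, $\tr(\sigma_i(I-\Pi))=o(1)$.

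Similarly, pick an eigenvalue $\lambda$ of $\sigma_i$ with probability $\lambda$. Then $-\ln\lambda$ is a sum of independent variables, with mean at least $n(s-\varepsilon)$ and variance $O(n)$. So the part $\sigma_i'$ of $\sigma_i$ belonging to the eigenvalues at most $e^{-n(s-2\varepsilon)}$ has trace $1-o(1)$.

Together, these facts give $\|\sigma_i^{1/2}-\Pi(\sigma_i')^{1/2}\|=o(1)$. As $0\leq M_i\leq I$,
\begin{align*}
w_{ii}=\|M_i^{1/2}\sigma_i^{1/2}\|^2&\leq2\|M_i^{1/2}\Pi(\sigma_i')^{1/2}\|^2+o(1)\\
&\leq2e^{-n(s-2\varepsilon)}\tr(\Pi M_i)+o(1).
\end{align*}
Since $\sum_iM_i\leq I$ and $N>N_0$, we obtain $\frac1N\sum_iw_{ii}\leq2e^{-\varepsilon n}+o(1)$.

\smallskip
{\em Step 2: with probability $1-o(1)$, the body $K_i$ contains the ball of radius $(\varrho-\eta-2\varepsilon)\sqrt n$ about $t_{ij}$.}
Each $H_{ik}$ is semidefinite, so $|\tr(H_{ik}M_j)|=\tr(|H_{ik}|M_j)$, where $|H_{ik}|=\pm H_{ik}\geq0$. Put
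$$B_i=\sum_k\big(|H_{ik}|-\eta_{z_{ik}}\sigma_i\big).$$
By \eqref{points}, the $\ell_1$-norm of $t_{ij}-c_i$ in the basis $e_{i1},\ldots,e_{in}$ is
\begin{equation}\label{ellone}
\sum_k\eta_{z_{ik}}+\frac{\tr(B_iM_j)}{w_{ij}}.
\end{equation}
The Cauchy--Schwarz inequality for $M_j^{1/2}B_i\sigma_i^{-1/2}$ and $M_j^{1/2}\sigma_i^{1/2}$ shows that $(\tr(B_iM_j))^2\leq w_{ij}\tr(B_i\sigma_i^{-1}B_iM_j)$. Hence
$$\sum_jw_{ij}\Big(\frac{\tr(B_iM_j)}{w_{ij}}\Big)^2\leq\tr(B_i\sigma_i^{-1}B_i)\leq\sum_k\mu_{z_{ik}}=O(n).$$
In the second inequality we used that the mixed terms vanish, because each operator $|H_z|-\eta_z\sigma_z$ has trace zero, and that the diagonal terms equal $\tr(H_z\sigma_z^{-1}H_z)-\eta_z^2$ with $z=z_{ik}$.

By Chebyshev's inequality, \eqref{ellone} is at most $n(\eta+2\varepsilon)$ with probability $1-o(1)$. This proves the assertion, as the $\ell_1$-norm is at most $\sqrt n$ times the Euclidean norm. Since $w_{ij}=w_{ji}$, the same assertion holds for $K_j$ and $t_{ji}$.

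\smallskip
{\em Step 3: the probability that $|t_{ij}-t_{ji}|\leq D\sqrt n$ is bounded away from zero.}
The $l$th coordinate of $t_{ij}$ in the standard basis is $\tr(T_i^lM_j)/w_{ij}$, where $T_i^l=\sum_k\langle e_{ik},e_l\rangle T_{ik}$. For each $i$ the matrix $(\langle e_{ik},e_l\rangle)_{k,l}$ is orthogonal. Therefore
\begin{align*}
\sum_l\big(Q_{\sigma_i}(T_i^l)-2\tr(T_i^lx_l)\big)
&=\sum_k\big(Q_{\sigma_i}(T_{ik})-2\tr(T_{ik}\langle x,e_{ik}\rangle)\big)\\
&=\sum_kq_{z_{ik}}\leq n(q+\varepsilon).
\end{align*}
It is here that the orientations drop out. Apply Lemma~\ref{operator} and \eqref{tangent} to $T_1^l,\ldots,T_N^l$, and sum over $l$. With the state $\rho=S^2/N$, we get
$$\frac1{nN}\sum_{i,j}w_{ij}|t_{ij}-t_{ji}|^2\leq2(q+\varepsilon)+\frac2n\sum_l\tr\big(\rho^{1/2}x_l\rho^{1/2}x_l\big).$$
By linearity and orthogonal invariance, $|a(\rho)-a|\leq\varepsilon$ and $|b(\rho)-b|\leq\varepsilon$. Lemma~\ref{uncertainty} now shows that the right-hand side is at most $(\Delta+D^2)/2$ if $\varepsilon$ is small enough. This number is less than $D^2$, and Markov's inequality gives the assertion.

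\smallskip
Let $\varepsilon$ also be so small that $\varrho-\eta-2\varepsilon>D/2$. For large $n$, some pair $(i,j)$ has all the properties in Steps 1--3. Then the distinct bodies $K_i$ and $K_j$ contain balls of radius greater than $D\sqrt n/2$ whose centres are at most $D\sqrt n$ apart. This is impossible in a packing, and the claim is proved.
\end{proof}

As an illustration, let $p$ be the standard normal density, $H_z=0$ and $0<\theta<\pi/2$. Let $\sigma_z$ be the projection onto the square root of the normal density with mean $z\cos\theta$ and variance $\sin^2\theta$. Then $a=1$, $b=1/(4\sin^2\theta)$ and $\Delta=2-2\cos\theta$, so the right-hand side of \eqref{general} is
$$\sqrt{\frac{2e}\pi}\,\sin\frac\theta2\,\exp g\Big(\frac{1-\sin\theta}{2\sin\theta}\Big).$$
For the best $\theta$, which is close to $63^\circ$, this is exactly the insphere bound combined with \eqref{KL}.

\section{Using a gauge of rank three}
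We first replace \eqref{general} by a bound in which each value of $z$ can be treated separately. We use $et\leq e^t$ and the estimates
\begin{gather*}
\frac{\sqrt\Delta}2\leq\frac25+\frac5{32}\Delta,\qquad
\sqrt{a(4a-1/b)}\leq\frac5{13}a+\frac{13}{20}\Big(4a-\frac1b\Big),\\
\frac1b\geq\frac{256}{15}-\Big(\frac{128}{15}\Big)^2b,\qquad
\sqrt{ab}\leq\frac{45}{416}a+\frac{104}{45}b,\\
g(\nu)\leq\frac{16}5\nu-\ln\big(1-e^{-16/5}\big).
\end{gather*}
The first four are cases of the inequality of arithmetic and geometric means. The last compares the concave function $g$ with a tangent line. On substituting them, we find that the right-hand side of \eqref{general} is at most
$$\frac{2e^{8/15}}{1-e^{-16/5}}\exp\big(\E U+\E\ln p\big),$$
where
$$U(z)=\eta_z+\frac5{16}q_z+\frac{13}{16}a_z+\frac{3328}{225}b_z-s_z-\frac{52}{15}.$$
For $z<0$ we let $\sigma_z$ and $-H_z$ be the images of $\sigma_{-z}$ and $H_{-z}$ under the reflection $x\mapsto-x$. This makes $U$ even. Taking $p$ proportional to $e^{-U}$, we arrive at
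\begin{equation}\label{integral}
\limsup_{n\to\infty}\delta(X^n)^{1/n}\leq\frac{e^{8/15}}{1-e^{-16/5}}\Big(\int_0^\infty e^{-U(z)}\,dz\Big)^{-1},
\end{equation}
provided that the integrability conditions for an operator gauge hold.

Let $\sigma$ be a state on $L^2(\R)$ with $\tr(\sigma x)=0$, and let $H\geq0$ be supported by $\sigma$. Put
$$h=\tr H,\qquad \xi=-\tr(Hx),\qquad \kappa=Q_\sigma(H)-h^2.$$
If $(\sigma_z,H_z)$ is the translate of $(\sigma,H)$ by $m$, then
$$a_z=a(\sigma)+m^2,\qquad q_z=(z-h)^2+\kappa-2(z-h)m-2\xi.$$
We always choose $m=5(z-h)/13$, which gives
\begin{equation}\label{parabola}
U(z)=\frac5{26}(z-h)^2+h-f,
\end{equation}
where
$$f=\Ent(\sigma)+\frac{52}{15}-\frac{13}{16}a(\sigma)-\frac{3328}{225}b(\sigma)+\frac5{16}(2\xi-\kappa).$$
Adding a positive multiple of $\sigma$ to $H$ increases $h$ and leaves $\xi$, $\kappa$ and $f$ unchanged.

We shall use seven pairs $(\sigma,H)$. They are built from the orthonormal Hermite functions
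$$\psi_0=(2\pi)^{-1/4}e^{-x^2/4},\qquad \psi_1=x\psi_0,\qquad \psi_2=(x^2-1)\psi_0/\sqrt2,$$
and are specified by numbers $r,\tau,\omega$ and vectors $u,v\in\R^3$. Let $c=\sqrt{1-\tau^2}$. With respect to the orthonormal system $\psi_0$, $c\psi_1+\tau\psi_2$, $c\psi_2-\tau\psi_1$, indexed by $0,1,2$, define
$$\sigma^\circ=Z^{-1}\operatorname{diag}(1,r^2,r^4),\qquad H^\circ=uu^T+vv^T,\qquad Z=1+r^2+r^4.$$
The matrix of $x$ in this system is
$$Y=\begin{pmatrix}0&c&-\tau\\ c&2\sqrt2\,c\tau&\sqrt2\,(1-2\tau^2)\\ -\tau&\sqrt2\,(1-2\tau^2)&-2\sqrt2\,c\tau\end{pmatrix}.$$
Put $\bar x=\tr(\sigma^\circ Y)$. The recurrence relations of the Hermite functions give
$$a(\sigma^\circ)=4b(\sigma^\circ)=W:=\frac{1+(3+2\tau^2)r^2+(5-2\tau^2)r^4}{Z}.$$
Let $(\sigma,H)$ be the image of $(\sigma^\circ,H^\circ)$ under the isometry of $L^2(\R)$ induced by the map $x\mapsto-\omega(x-\bar x)$. Then $\tr(\sigma x)=0$, the operator $H\geq0$ is supported by $\sigma$, and
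\begin{gather*}
\Ent(\sigma)=\ln Z-\frac{2r^2+4r^4}{Z}\ln r,\qquad a(\sigma)=\omega^2(W-\bar x^2),\qquad b(\sigma)=\frac W{4\omega^2},\\
h=|u|^2+|v|^2,\qquad \xi=\omega\big(\tr(H^\circ Y)-h\bar x\big),\qquad
\kappa=Z\sum_{\alpha,\beta=0}^2\frac{(H^\circ_{\alpha\beta})^2}{r^{\alpha+\beta}}-h^2.
\end{gather*}

Table~\ref{parameters} lists the parameters, which are exact, and the interval of values of $z$ on which each pair is used. The last interval ends at $z^*=4.03243$, which is $h+13/5$ for pair number $6$. For $z\geq z^*$ we use this pair with $H$ replaced by $H+(z-z^*)\sigma$, so that \eqref{parabola} becomes
$$U(z)=z-\frac{13}{10}-f.$$
Thus $p$ decays exponentially, while the functions in the definition of an operator gauge grow at most polynomially. The integrability conditions are therefore satisfied.

\begin{table}[htb]
$\begin{array}{c|c|c|c|c|c|c}
 & z & r & \tau & \omega & u & v\\
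\hline
0 & [0,1.2)   & 0.03 & 0   & 1.46 & 0 & 0\\
1 & [1.2,1.9) & 0.07 & 0.2 & 1.46 & (0.188,0.105,0.003) & 0\\
2 & [1.9,2.3) & 0.10 & 0.2 & 1.47 & (0.357,0.159,0.005) & 0\\
3 & [2.3,2.7) & 0.13 & 0.2 & 1.48 & (0.526,0.204,0.006) & 0\\
4 & [2.7,3.2) & 0.16 & 0.1 & 1.49 & (0.717,0.232,0.011) & 0\\
5 & [3.2,3.7) & 0.18 & 0.1 & 1.50 & (0.906,0.250,0.010) & 0\\
6 & [3.7,z^*) & 0.19 & 0   & 1.51 & (1.168,0.224,0.005) & (0,0.119,0.062)
\end{array}$
\bigskip
\caption{\label{parameters}The parameters of the gauge.}
\end{table}

The resulting values are shown in Table~\ref{values}. Its last column contains lower bounds for the integrals over the respective intervals,
$$I=\int_{z'}^{z''}e^{-U(z)}\,dz=\sqrt{5.2\,\pi}\;e^{f-h}\left(\Phi\Big(\frac{z''-h}{\sqrt{2.6}}\Big)-\Phi\Big(\frac{z'-h}{\sqrt{2.6}}\Big)\right),$$
where $\Phi$ is the standard normal distribution function.

\begin{table}[htb]
{\small
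$\begin{array}{c|c|c|c|c|c|c|c|c}
 & h & \Ent(\sigma) & a(\sigma) & b(\sigma) & \xi & \kappa & f & I>\\
\hline
0 & 0        & 0.00722 & 2.13544 & 0.117494 & 0       & 0       & 0.00097 & 1.0989\\
1 & 0.046378 & 0.03110 & 2.15340 & 0.118483 & 0.06608 & 0.03594 & 0.02569 & 0.4434\\
2 & 0.152755 & 0.05655 & 2.20617 & 0.118120 & 0.18486 & 0.12465 & 0.06017 & 0.1760\\
3 & 0.318328 & 0.08713 & 2.26833 & 0.118204 & 0.34389 & 0.26355 & 0.09498 & 0.1283\\
4 & 0.568034 & 0.12203 & 2.33751 & 0.118568 & 0.51814 & 0.42793 & 0.12582 & 0.1084\\
5 & 0.883436 & 0.14739 & 2.40142 & 0.118597 & 0.69880 & 0.63700 & 0.14641 & 0.0678\\
6 & 1.432430 & 0.16065 & 2.45025 & 0.117826 & 0.82642 & 0.78102 & 0.16615 & 0.0300
\end{array}$}
\bigskip
\caption{\label{values}Values for the seven pairs. The column $h$ is exact, and the next six columns are correct to one unit in the last place.}
\end{table}

The integral over $[z^*,\infty)$ is $e^{f+1.3-z^*}>0.0768$. Adding the eight contributions, we obtain
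$$\int_0^\infty e^{-U(z)}\,dz>2.1296.$$
Since $e^{8/15}/(1-e^{-16/5})<1.7771$, inequality \eqref{integral} yields
$$\limsup_{n\to\infty}\delta(X^n)^{1/n}\leq\frac{1.7771}{2.1296}<0.8345,$$
and the Theorem is proved. The conclusion is not sensitive to rounding: the quotient stays below $0.835$ even if every value of $f$ is lowered by $0.0005$.

\section{Concluding remarks}
The numerical values in this section come from approximate calculations. They are not claimed as proved, and nothing above depends on them.

If every $\sigma_z$ has rank one, then $H_z$ is a multiple of $\sigma_z$, and the point $t_{ij}$ in \eqref{points} does not depend on $j$. With Gaussian states of this kind the Proposition amounts to the method of \cite{FK} combined with the bound of \cite{KL} for spherical codes, which is the approach proposed in \cite[Section 5]{FFV}. We find that it leads to a base of about $0.849$, at an angle near $77^\circ$. The further gain in the Theorem comes from the states of higher rank, which allow the centre of the ball to move with $j$.

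To four decimals, the conjectured base $0.82886$ appears to be what the method of \cite{FK} would give if the indicator function of a ball of radius $2^{0.599}$ were a Blichfeldt gauge for $B^n$. This corresponds to using the bound $(\sin(\varphi/2))^{-n}2^{-0.599n}$ for spherical codes at $\varphi\approx82.6^\circ$, whereas \cite{KL} proves it only up to about $63^\circ$. So the conjecture seems to ask for more than a rigorous version of the computation that suggested it.

Finally, refining the gauge of Section~4 appears to lower the base only to about $0.833$. We therefore expect that a proof of the conjecture needs an idea beyond the Proposition.

\end{document}
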